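\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BP}[1]{BP\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}

\title[Smith--Toda complexes of higher rank]{Euler Characteristics of Smith--Toda Complexes of Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a finite $2$--local spectrum whose cohomology is free over the exterior algebra on the Milnor primitives $Q_0,\dots,Q_h$ has rank divisible by $2^{\lfloor (h+2)/3\rfloor}$. The same number divides the $\BP{h}$--Euler characteristic of every finite spectrum whose $\BP{h}$--homology is computed by a modified Adams spectral sequence with finite $E_2$--term. The divisors known previously are at most linear in $h$. Levy has conjectured that the smallest positive Euler characteristic is the order of a maximal finite $2$--subgroup of the Morava stabilizer group. At heights $1$ and $2$ this value is attained by spectra with free cohomology. We conclude that these spectra have no analogues when $h=5$, $h=7$ or $h\geq 9$, and that the conjecture fails at these heights for comodules over the dual Steenrod algebra and for $\F_2$--synthetic spectra.
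\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Periodic families in the stable homotopy groups of spheres are constructed from finite complexes of high chromatic type, and small complexes give the most information. The ideal complex of type $h+1$ is the Smith--Toda complex $V(h)$, whose cohomology is the exterior algebra
\[E(h)=\Lambda(Q_0,\dots,Q_h)\]
on the Milnor primitives. It often fails to exist. Nave \cite{Nav10} ruled it out for $p\geq 7$ and $h\geq (p+1)/2$, and at $p=2$, the prime of interest here, even $V(1)$ does not exist. The natural substitutes are finite complexes whose cohomology is free over $E(h)$ of some larger rank. Mitchell \cite{Mit85} showed that these exist for every $h$, and one would like to know how small they can be.

This question is part of a problem about Euler characteristics. If $F$ is a finite $2$--local spectrum of type greater than $h$, then $\pi_*(\BP{h}\wedge F)$ is a finite group, and one defines
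\[\chi_h(F)=\sum_i(-1)^i\log_2|\pi_i(\BP{h}\wedge F)|;\]
see \cite{Che06,Lev22}. When $H^*F$ is free over $E(h)$, this is the number of generators of even degree minus the number of odd degree. Let $w(h)$ be the largest order of a finite $2$--subgroup of the Morava stabilizer group $\mathbb{S}_h$. By Hewett \cite{Hew95}, $w(h)=8$ if $h\equiv 2 \pmod 4$, and $w(h)=2^{\nu_2(h)+1}$ otherwise. Levy has conjectured that the image of $\chi_h$ is $w(h)\Z$; see \cite[Question 7.4]{Lev22} and the introduction of \cite{CH25}. Using connective higher real $K$--theories, Carrick and Hill \cite{CH25} proved that $2^{\nu_2(h)+1}$ always divides $\chi_h(F)$. This gives one of the two inclusions when $h\not\equiv 2\pmod 4$.

The other inclusion requires a complex with $\chi_h(F)=w(h)$. At height $1$, one can take the complex $Y/v_1$ of Davis and Mahowald \cite{DM81}, whose cohomology is free of rank $2$ over $E(1)$. At height $2$, one can take the complex $Z/v_2$ of Bhattacharya and Egger \cite{BE20}, whose cohomology is free of rank $8$ over $E(2)$. Carrick and Hill discuss the existence of analogues of these two complexes at larger heights, and their theorem leaves room for one of rank $2$ at every odd height. The purpose of this paper is to show that, outside of a few small heights, there are no analogues which attain Levy's value.

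Our result also applies to many complexes whose cohomology is not free. Roughly, we say that $F$ has a \emph{finite Adams model} if its Adams filtration can be modified so that the spectral sequence for $\pi_*(\BP{h}\wedge F)$ has a finite $E_2$--term; see Definition~\ref{def:model}. The following is proved as Corollary~\ref{cor:free}, Theorem~\ref{thm:model} and Corollary~\ref{cor:levy}.

\begin{thm}\label{main:top}
Let $h\geq 1$ and $m=\lfloor (h+2)/3\rfloor$, and let $F$ be a finite $2$--local spectrum of type greater than $h$.
\begin{enumerate}
\item If $H^*F$ is free over $E(h)$, then the number of generators of each parity is divisible by $2^m$. In particular, if $F$ is nonzero, it has at least $2^{h+1+m}$ cells.
\item If $F$ has a finite Adams model, then $2^m$ divides $\chi_h(F)$.
\item If $h=5$, $h=7$ or $h\geq 9$, then $w(h)$ is not an integer linear combination of Euler characteristics of spectra with finite Adams models.
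\end{enumerate}
\end{thm}

The obstruction is already visible over the Steenrod algebra. Write $A_*$ for the dual Steenrod algebra and $E$ for the quotient of $A_*$ dual to $E(h)$.

\begin{thm}\label{main:alg}
Let $h\geq 1$, and let $M$ be a bounded complex of finite graded $A_*$--comodules such that $\Ext_E^{*,*}(\F_2,M)$ is finite-dimensional. Then, for each $\varepsilon\in\Z/2$,
\[\sum_{s}\ \sum_{t\equiv\varepsilon\ (2)}(-1)^s\dim\Ext_E^{s,t}(\F_2,M)\equiv 0 \pmod{2^{\lfloor (h+2)/3\rfloor}}.\]
\end{thm}

For $h=1$, this reflects the classical fact that an $A(1)$--module which is free over $E(1)$ is free. Its topological counterpart is Levy's use of $ko$ and the Wood cofiber sequence, which \cite{CH25} generalizes. The divisor obtained from that construction is the order of a cyclic subgroup of $\mathbb{S}_h$, so it is at most $2h$. Ours is unrelated to finite subgroups and grows exponentially. On the other hand, the theorem of \cite{CH25} applies to all complexes of type greater than $h$, and we do not know whether all of them have finite Adams models. We therefore do not settle Levy's conjecture for arbitrary finite spectra. We disprove its algebraic and synthetic forms, and we show that any complex verifying it at a large height must differ in kind from those used at heights $1$ and $2$.

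To prove Theorem~\ref{main:alg}, we choose a quotient $B$ of $A_*$ which is $2^{m^2}$ times as large as $E$. The difference between the two is measured by $m^2$ classes of degree one in the cohomology of $B$. Coning off one such class doubles the Euler characteristic. Once all of them act nilpotently, the Tate cohomology over $B$ vanishes, and the Euler characteristic becomes a multiple of $2^{m^2}$. The main point is that it is enough to cone off $m^2-m$ classes, provided that we allow sums of classes of different internal degrees.

The ingredients of this argument have a long history. Cutting down supports by coning off cohomology classes is a technique of Carlson \cite{Car84}, and its use to bound dimensions is familiar in modular representation theory. The relations which save us $m$ classes are of the kind found by Lin \cite{Lin77} and Wilkerson \cite{Wil81}, and used by Palmieri \cite{Pal99} to describe the cohomology of the Steenrod algebra up to nilpotence. We derive the ones we need by iterating Steenrod operations on a quadratic relation, as Quillen did for extraspecial groups \cite{Qui71}.

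\subsection*{Notation and conventions}
We work at the prime $2$, and homology has coefficients in $\F_2$. We fix $h\geq1$ and put $m=\lfloor(h+2)/3\rfloor$, so that
\begin{equation}\label{eq:range}
h+1\geq 3m-1.
\end{equation}
We use Milnor's presentation
\[A_*=\F_2[\xi_1,\xi_2,\dots],\qquad |\xi_t|=2^t-1,\qquad \Delta\xi_t=\sum_{j=0}^t\xi_{t-j}^{2^j}\otimes\xi_j,\]
with $\xi_0=1$. Thus $E=A_*/(\xi_1^2,\dots,\xi_{h+1}^2,\xi_{h+2},\xi_{h+3},\dots)$. Recall that $H_*\BP{h}\cong A_*\square_E\F_2$.

Hopf algebras are commutative, graded and connected, and comodules are left comodules. We write $H^*(\Gamma;M)=\Ext_\Gamma^*(\F_2,M)$. This is a module over the commutative ring $H^*(\Gamma)=H^*(\Gamma;\F_2)$. A primitive element $z\in\Gamma$ defines a class $[z]\in H^1(\Gamma)$. We write $\nu_2$ for the $2$--adic valuation.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} gives a criterion for the divisibility of Euler characteristics in an extension of Hopf algebras, and recalls what we need about Steenrod operations. In Section~\ref{sec:quotient}, we construct $B$ and verify the criterion for it. The main theorems are deduced in Section~\ref{sec:final}, where we also show that $B$ cannot give a better bound.

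\section{Preliminaries on the cohomology of finite Hopf algebras}\label{sec:prelim}

The classes that we will cone off are not homogeneous, although all their terms have even internal degree. For this reason, we remember only the parity of the internal grading of a comodule.

\subsection{Euler characteristics in an extension}
Let $\Gamma$ be a finite-dimensional Hopf algebra. By a \emph{$\Gamma$--complex} we mean a bounded complex of finite-dimensional $\Z/2$--graded $\Gamma$--comodules. Its cohomology groups $H^{s,\varepsilon}(\Gamma;M)$ are indexed by $s\in\Z$ and $\varepsilon\in\Z/2$. We call $M$ \emph{$\Gamma$--finite} if their direct sum is finite-dimensional, and in that case we put
\[\chi_\Gamma^\varepsilon(M)=\sum_s(-1)^s\dim H^{s,\varepsilon}(\Gamma;M).\]

\begin{lem}\label{lem:perfect}
A $\Gamma$--finite complex $M$ is quasi-isomorphic to a bounded complex whose term in degree $s$ is the cofree comodule $\Gamma\otimes H^{s}(\Gamma;M)$.
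\end{lem}

\begin{proof}
The algebra dual to $\Gamma$ is finite-dimensional and local, with residue field $\F_2$. Hence $M$ has a minimal injective resolution $I^\bullet$, which is bounded below and has terms $I^s=\Gamma\otimes V^s$ for finite-dimensional $\Z/2$--graded vector spaces $V^s$. Minimality means that the differential vanishes on the primitives $V^s\subseteq I^s$. Therefore $V^s=H^s(\Gamma;M)$, and this is zero for large $s$.
\end{proof}

Let $z\in\Gamma$ be a primitive element which is a sum of elements of even degree. Let $L_z$ be the comodule with basis $e_0,e_1$, both of even parity, and with coaction
\[e_0\mapsto 1\otimes e_0,\qquad e_1\mapsto 1\otimes e_1+z\otimes e_0.\]
It is the extension of $\F_2$ by $\F_2$ classified by $[z]$. For a $\Gamma$--complex $M$, let $\mathfrak r(M)\subseteq H^*(\Gamma)$ be the radical of the annihilator of $H^*(\Gamma;M)$.

\begin{lem}\label{lem:koszul}
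The ideal $\mathfrak r(M\otimes L_z)$ contains both $\mathfrak r(M)$ and $[z]$.
\end{lem}

\begin{proof}
The connecting homomorphism of $0\to M\to M\otimes L_z\to M\to 0$ is multiplication by $[z]$. So $H^*(\Gamma;M\otimes L_z)$ is an extension of the kernel of $[z]$ on $H^*(\Gamma;M)$ by its cokernel. If $a=[z]$, or if $a$ annihilates $H^*(\Gamma;M)$, then $a$ annihilates both the kernel and the cokernel, and $a^2$ annihilates the extension.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $W\subseteq\Gamma$ be a sub-Hopf algebra concentrated in even degrees, and let $\overline\Gamma=\Gamma\otimes_W\F_2$. Let $z_1,\dots,z_d$ be primitive elements of $W$, not necessarily homogeneous, and put $L=L_{z_1}\otimes\dots\otimes L_{z_d}$. Suppose that the algebra $H^*(W)$ is generated by finitely many classes of positive degree, whose images in $H^*(\Gamma)$ lie in the radical of the ideal $([z_1],\dots,[z_d])$.

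If $M$ is a $\Gamma$--complex which is $\overline\Gamma$--finite, then $M\otimes L$ is $\Gamma$--finite, and
\[2^d\,\chi^\varepsilon_{\overline\Gamma}(M)=\dim(W)\,\chi^\varepsilon_\Gamma(M\otimes L).\]
\end{prop}

\begin{proof}
Put $N=M\otimes L$. Each $z_i$ maps to zero in $\overline\Gamma$, so $L$ is a trivial $\overline\Gamma$--comodule of dimension $2^d$ and even parity. Hence $N$ is $\overline\Gamma$--finite and
\begin{equation}\label{eq:first}
\chi^\varepsilon_{\overline\Gamma}(N)=2^d\,\chi^\varepsilon_{\overline\Gamma}(M).
\end{equation}

Consider the Cartan--Eilenberg spectral sequence \cite[Appendix A1.3]{Rav86}
\[H^a(W;H^b(\overline\Gamma;N))\Longrightarrow H^{a+b}(\Gamma;N).\]
It is a spectral sequence of modules over the Noetherian ring $H^*(W)$, and it has finitely many nonzero rows. Each row is finitely generated, since a finite-dimensional $W$--comodule is an iterated extension of trivial ones. Thus $H^*(\Gamma;N)$ is a finitely generated $H^*(W)$--module.

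By Lemma~\ref{lem:koszul}, the radical ideal $\mathfrak r(N)$ contains every $[z_i]$. So, by hypothesis, each generator of $H^*(W)$ acts nilpotently on $H^*(\Gamma;N)$. It follows that $H^*(\Gamma;N)$ is finite-dimensional.

Now replace $N$ by the bounded complex of Lemma~\ref{lem:perfect}. As a $\overline\Gamma$--comodule, $\Gamma$ is cofree with primitives $W$, by the theorem of Milnor and Moore. Therefore $H^*(\overline\Gamma;N)$ is the cohomology of a bounded complex with terms $W\otimes H^s(\Gamma;N)$. Since $W$ is even, we obtain
\[\chi^\varepsilon_{\overline\Gamma}(N)=\dim(W)\,\chi^\varepsilon_\Gamma(N).\]
Comparison with \eqref{eq:first} finishes the proof.
\end{proof}

\subsection{Steenrod operations}
The ring $H^*(\Gamma)$ carries additive operations $Sq^i\colon H^s(\Gamma)\to H^{s+i}(\Gamma)$ for $i\geq0$; see \cite[Section 11]{May70} or \cite[Appendix A1.5]{Rav86}. They satisfy the Cartan formula, and for a primitive element $a$ one has
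\[Sq^0[a]=[a^2],\qquad Sq^1[a]=[a]^2,\qquad Sq^i[a]=0\quad(i>1).\]

\begin{lem}\label{lem:steenrod}
Let $a_j$ and $b_j$ be homogeneous primitive elements of $\Gamma$ such that $\sum_j[a_j][b_j]=0$. Then, for every $k\geq1$,
\[\sum_j[a_j]^{2^k}[b_j^{2^k}]=\sum_j[a_j^{2^k}][b_j]^{2^k}.\]
\end{lem}

\begin{proof}
For $k=1$, apply $Sq^1$ to the given relation. Now let $k\geq1$. By the Cartan formula, $Sq^i([a]^{2^k})$ vanishes unless $i=0$ or $i=2^k$. In particular, it vanishes for $i=2^k-1$, so that
\[Sq^{2^k}\bigl([a]^{2^k}[b^{2^k}]\bigr)=[a]^{2^{k+1}}[b^{2^{k+1}}].\]
Applying $Sq^{2^k}$ to the relation for $k$ thus gives the relation for $k+1$.
\end{proof}

\section{A quotient of the dual Steenrod algebra}\label{sec:quotient}

In this section we construct the extension to which Proposition~\ref{prop:criterion} will be applied. Define
\[B=A_*\big/\bigl(\xi_t^{2^{e(t)}}:t\geq1\bigr),\qquad
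e(t)=\begin{cases}
1 & 1\leq t<m,\\
m+1 & m\leq t<2m,\\
1 & 2m\leq t\leq h+1,\\
0 & t>h+1.
\end{cases}\]
For $h=1$, this is the dual of $A(1)$. We will use two properties of $B$ repeatedly: $\xi_t^{2^{m+1}}=0$ for all $t\geq 1$, and $\xi_t^2=0$ unless $m\leq t<2m$.

\begin{lem}\label{lem:hopf}
The algebra $B$ is a quotient Hopf algebra of $A_*$. In $B$, the elements $\xi_j$ for $1\leq j\leq m$ and $\xi_t^{2^s}$ for $s,t\geq1$ are primitive. For $u>m$,
\begin{equation}\label{eq:coproduct}
\Delta\xi_u=\xi_u\otimes1+1\otimes\xi_u+\sum_{j=1}^m\xi_{u-j}^{2^j}\otimes\xi_j.
\end{equation}
\end{lem}

\begin{proof}
The reduced coproduct of $\xi_t^{2^s}$ in $A_*$ is the sum of the terms
\begin{equation}\label{eq:terms}
\xi_{t-j}^{2^{j+s}}\otimes\xi_j^{2^s},\qquad 0<j<t.
\end{equation}
We examine their images in $B\otimes B$. Suppose that $s\geq1$. If $j<m$, the right factor vanishes. If $j\geq m$, then $j+s\geq m+1$ and the left factor vanishes. So all the terms vanish.

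Suppose that $s=0$. The left factor vanishes for $j>m$, which leaves the terms displayed in \eqref{eq:coproduct}. If $t\leq m$, then $t-j<m$, and the left factor vanishes in every term. If $t>h+1$ and $j\leq m$, then $t-j\geq 2m$ by \eqref{eq:range}, and again the left factor vanishes.

In particular, the reduced coproduct of each generator $\xi_t^{2^{e(t)}}$ of the defining ideal maps to zero in $B\otimes B$. Hence $B$ is a connected quotient bialgebra, and so a Hopf algebra. The remaining claims were established along the way.
\end{proof}

Let $W\subseteq B$ be the sub-Hopf algebra generated by the squares, so that
\[W=\F_2[\xi_m^2,\dots,\xi_{2m-1}^2]\big/\bigl(\xi_m^{2^{m+1}},\dots,\xi_{2m-1}^{2^{m+1}}\bigr).\]
It is concentrated in even degrees, its dimension is $2^{m^2}$, and $B\otimes_W\F_2=E$. Whenever $\xi_t^{2^s}$ is primitive, put $h_{t,s}=[\xi_t^{2^s}]$. As a coalgebra, $W$ is the tensor product of the exterior coalgebras on the elements $\xi_t^{2^s}$ with $m\leq t<2m$ and $1\leq s\leq m$. Therefore
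\begin{equation}\label{eq:HW}
H^*(W)=\F_2[\,h_{t,s}: m\leq t<2m,\ 1\leq s\leq m\,].
\end{equation}
We use the same names for the images of these classes in $H^*(B)$. There we also have the classes $h_{j,0}$ for $1\leq j\leq m$. A class $h_{t,s}$ with $s\geq1$ which is not listed in \eqref{eq:HW} is zero.

\begin{lem}\label{lem:relations}
For $u\geq2m$ and $1\leq k\leq m$, the following relation holds in $H^*(B)$:
\begin{equation}\label{eq:relations}
h_{u-m,m}^{2^k}\,h_{m,k}=\sum_{j=1}^{m-k}h_{u-j,\,j+k}\,h_{j,0}^{2^k}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:coproduct}, the cobar differential of $\xi_u$ gives the relation
\[\sum_{j=1}^mh_{u-j,j}\,h_{j,0}=0.\]
All the factors are classes of primitive elements by Lemma~\ref{lem:hopf}, so Lemma~\ref{lem:steenrod} yields
\[\sum_{j=1}^mh_{u-j,j}^{2^k}\,h_{j,k}=\sum_{j=1}^mh_{u-j,\,j+k}\,h_{j,0}^{2^k}.\]
On the left, $h_{j,k}=0$ for $j<m$. On the right, $h_{u-j,j+k}=0$ for $j+k>m$.
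\end{proof}

It is helpful to arrange the generators \eqref{eq:HW} in an $m\times m$ square. The relations \eqref{eq:relations} concern products of a class on the edge $s=m$ with a class on the edge $t=m$. If a product $xy$ vanishes, then killing the single class $x+y$ makes both $x$ and $y$ nilpotent. This motivates the following choice of primitive elements of $W$:
\[\mathcal Z=\bigl\{\xi_t^{2^s}: m<t<2m,\ 1\leq s<m\bigr\}\ \cup\ \bigl\{\xi_{m+i}^{2^m}+\xi_m^{2^i}:1\leq i<m\bigr\}.\]
The set $\mathcal Z$ has $(m-1)^2+(m-1)=m^2-m$ elements.

\begin{prop}\label{prop:radical}
Let $\mathfrak r\subseteq H^*(B)$ be the radical of the ideal generated by the classes $[z]$ for $z\in\mathcal Z$. Then $\mathfrak r$ contains all the generators \eqref{eq:HW}.
\end{prop}

\begin{proof}
The classes $h_{t,s}$ with $t>m$ and $1\leq s<m$ are either zero or among the given generators, so they lie in $\mathfrak r$. For $u=2m$ and $k=m$, the sum in \eqref{eq:relations} is empty. Hence $h_{m,m}^{2^m+1}=0$, and $h_{m,m}\in\mathfrak r$.

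It remains to treat $h_{m+i,m}$ and $h_{m,i}$ for $1\leq i<m$. These two classes are congruent modulo $\mathfrak r$. We use descending induction on $i$. Assume that $h_{m+i',m}\in\mathfrak r$ for all $i'>i$; this holds for $i=m-1$, since those classes are then zero. Taking $u=2m+i$ and $k=i$ in \eqref{eq:relations} gives
\[h_{m+i,m}^{2^i}\,h_{m,i}=\sum_{j=1}^{m-i}h_{2m+i-j,\,i+j}\,h_{j,0}^{2^i}.\]
If $j<m-i$, then $2m+i-j>m$ and $i+j<m$, so the corresponding term lies in $\mathfrak r$ by the first paragraph. The term with $j=m-i$ is a multiple of $h_{m+2i,m}$, which lies in $\mathfrak r$ by induction. Therefore
\[h_{m+i,m}^{2^i+1}\equiv h_{m+i,m}^{2^i}\,h_{m,i}\equiv0\pmod{\mathfrak r}.\]
Since $\mathfrak r$ is radical, it contains $h_{m+i,m}$, and hence also $h_{m,i}$.
\end{proof}

\section{Divisibility of the Euler characteristics}\label{sec:final}

\subsection{Comodules}
We first prove a version of Theorem~\ref{main:alg} which uses only the coaction of $B$.

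\begin{thm}\label{thm:B}
If $M$ is a $B$--complex which is $E$--finite, then $2^m$ divides $\chi^\varepsilon_E(M)$ for each $\varepsilon\in\Z/2$.
\end{thm}

\begin{proof}
By \eqref{eq:HW} and Proposition~\ref{prop:radical}, the hypotheses of Proposition~\ref{prop:criterion} hold for $W\subseteq B$ and the elements of $\mathcal Z$. With $L=\bigotimes_{z\in\mathcal Z}L_z$, we obtain
\[2^{m^2-m}\,\chi_E^\varepsilon(M)=2^{m^2}\,\chi_B^\varepsilon(M\otimes L).\]
Thus $\chi_E^\varepsilon(M)=2^m\chi_B^\varepsilon(M\otimes L)$.
\end{proof}

Theorem~\ref{main:alg} follows by viewing a complex of $A_*$--comodules as a $B$--complex. The next result shows that no larger divisor can be obtained from $B$.

\begin{prop}\label{prop:sharp}
There is a $B$--comodule which is cofree over $E$ on exactly $2^m$ generators, all of even degree.
\end{prop}

\begin{proof}
Since $\xi_m^2$ is primitive, $C=B/(\xi_m^2)$ is a Hopf algebra. Let $V\subseteq C$ be the span of the square-free monomials in $\xi_1,\dots,\xi_{h+1}$. By Lemma~\ref{lem:hopf}, the right-hand factors in $\Delta\xi_u$ are $1$, $\xi_u$, and elements $\xi_j$ with $j\leq m$. The latter have square zero in $C$. It follows that $V$ is a subcomodule of $C$, and it maps isomorphically onto $E$.

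Put $M=B\square_CV$. Using $W=B\square_E\F_2$, the tensor identity and change of rings, we have
\[H^*(E;M)\cong H^*(B;W\otimes M)\cong H^*(C;W\otimes V).\]
As a $C$--comodule, $W$ is a sum of $2^m$ even shifts of $W/(\xi_m^2)=C\square_E\F_2$. So $H^*(E;M)$ is a sum of $2^m$ even shifts of $H^*(E;V)=\F_2$, in cohomological degree zero. Now apply Lemma~\ref{lem:perfect}.
\end{proof}

\begin{rem}
Theorem~\ref{main:alg} has no counterpart at odd primes. There the generators $\tau_j$ dual to the Milnor primitives already have square zero, and $\Lambda(\tau_0,\dots,\tau_h)$ is a subcomodule of the dual Steenrod algebra which has rank one.
\end{rem}

\subsection{Finite spectra}
The first part of Theorem~\ref{main:top} is immediate.

\begin{cor}\label{cor:free}
Let $F$ be a finite spectrum such that $H^*F$ is free over $E(h)$, on $r_0$ generators of even degree and $r_1$ generators of odd degree. Then $2^m$ divides $r_0$ and $r_1$, and $2^{h+1+m}$ divides $\dim H^*F$.
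\end{cor}

\begin{proof}
The comodule $H_*F$ is cofree over $E$, and its primitives are dual to the generators of $H^*F$. So it is $E$--finite, with $\chi_E^\varepsilon(H_*F)=r_\varepsilon$. Apply Theorem~\ref{thm:B}, and note that $\dim H^*F=2^{h+1}(r_0+r_1)$.
\end{proof}

To allow modified Adams filtrations, we use the category of $\F_2$--synthetic spectra. We recall the properties that we need; the first three are due to Pstr\k{a}gowski \cite[Section 4]{Pst23}, and the last is in \cite[Appendix A]{BHS23}.
\begin{enumerate}
\item There is a symmetric monoidal functor $\nu$ from spectra to synthetic spectra. There is also an exact symmetric monoidal functor $\tau^{-1}$ in the other direction, with $\tau^{-1}\nu X\simeq X$.
\item Reduction modulo $\tau$ gives an exact symmetric monoidal functor to the stable category of $A_*$--comodules. It sends $\nu X$ to $H_*X$.
\item Mapping out of the bigraded spheres associates to a synthetic spectrum $Y$ a tower of spectra $\dots\to Y_{t+1}\to Y_t\to\cdots$ with colimit $\tau^{-1}Y$, and
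\[\pi_n(Y_t/Y_{t+1})\cong\Ext_{A_*}^{t-n,t}(\F_2,Y/\tau).\]
If $Y$ is $\tau$--complete, the limit of the tower is zero.
\item If $X$ is bounded below and $2$--complete, then $\nu X$ is $\tau$--complete.
\end{enumerate}
Call a synthetic spectrum \emph{finite} if it lies in the thick subcategory generated by the bigraded shifts of $\nu X$, for $X$ a finite spectrum. By (2), its reduction modulo $\tau$ is represented by a bounded complex of finite comodules.

\begin{defn}\label{def:model}
Let $F$ be a finite $2$--local spectrum of type greater than $h$. A \emph{finite Adams model} of $F$ is a finite synthetic spectrum $\widetilde F$ such that $\tau^{-1}\widetilde F$ is $2$--locally equivalent to $F$ and $\Ext_E^{*,*}(\F_2,\widetilde F/\tau)$ is finite-dimensional.
\end{defn}

If $H^*F$ is free over $E(h)$, then $\nu F$ is such a model. For examples of another kind, write $H^*(E)=\F_2[q_0,\dots,q_h]$. Start from the synthetic sphere, and suppose that one can successively take cofibers of self-maps which induce multiplication by $q_0^{i_0},\dots,q_h^{i_h}$ on $\Ext_E$. The result is a finite Adams model, with $\Ext_E$ equal to $H^*(E)/(q_0^{i_0},\dots,q_h^{i_h})$.

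\begin{thm}\label{thm:model}
If $\widetilde F$ is a finite Adams model of $F$, then
\[\chi_h(F)=\chi_E^0(\widetilde F/\tau)-\chi_E^1(\widetilde F/\tau),\]
and this integer is divisible by $2^m$.
\end{thm}

\begin{proof}
Let $R$ be the $2$--completion of $\BP{h}$, and put $Y=\nu R\otimes\widetilde F$. For a finite spectrum $X$, the object $\nu R\otimes\nu X\simeq\nu(R\wedge X)$ is $\tau$--complete by (4). Completeness is preserved by shifts, cofibers and retracts, so $Y$ is $\tau$--complete. Since $F$ has positive type, we have
\[\tau^{-1}Y\simeq R\wedge F\simeq\BP{h}\wedge F.\]
By (2), (3) and change of rings,
\[\pi_n(Y_t/Y_{t+1})\cong\Ext_E^{t-n,t}(\F_2,\widetilde F/\tau).\]
The direct sum of these groups over $n$ and $t$ is finite. Hence the tower is constant for $t\gg0$ and for $t\ll0$. By (3), its value is zero in the first range and $\BP{h}\wedge F$ in the second.

We have thus obtained a finite filtration of $\BP{h}\wedge F$, each of whose layers has finite total homotopy. The alternating sum of the logarithms of the orders of the homotopy groups is additive in cofiber sequences, so
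\[\chi_h(F)=\sum_{s,t}(-1)^{t-s}\dim\Ext_E^{s,t}(\F_2,\widetilde F/\tau).\]
This is the stated formula, and the divisibility follows from Theorem~\ref{thm:B}.
\end{proof}

\begin{cor}\label{cor:levy}
Suppose that $h=5$, $h=7$ or $h\geq9$. Then $2w(h)$ divides $\chi_h(F)$ for every $F$ which has a finite Adams model. In particular, no finite spectrum with cohomology free over $E(h)$ has Euler characteristic $w(h)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:model}, it suffices to check that $m>\log_2w(h)$. If $h\geq 5$ is odd, then $m\geq2$ and $w(h)=2$. If $h$ is $10$, $12$ or $14$, then $m\geq4$ and $w(h)=8$. If $h\geq16$, then $w(h)\leq2h$ and
\[m\geq h/3>1+\log_2h\geq\log_2w(h).\qedhere\]
\end{proof}

\begin{rem}
At each of these heights, either Levy's conjecture is false, or there is a finite complex of type $h+1$ whose class in the Grothendieck group is not a combination of classes of complexes with finite Adams models. We do not know which alternative holds. Our proof does not extend directly to the case in which an infinite $E_2$--term is made finite by Adams differentials, because we have no spectrum realizing the inhomogeneous comodule $L$.
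\end{rem}

\end{document}
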